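\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Kl}{{\rm Kl}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\heading}[1]{\bigskip\bigskip\centerline{\bf #1}\nobreak\bigskip}
\begin{document}
\baselineskip=15pt

\title{Trivial Zeros of $p$-Adic Symmetric Product $L$-functions
of Kloosterman Sheaves: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\bf 0. Introduction}

\bigskip
We give a short, purely $p$-adic proof of the theorem of Fu and Wan
on the entireness and the trivial zeros of $p$-adic symmetric product
$L$-functions of Kloosterman sheaves.

Fix any prime $p$, a power $q=p^a$, an integer $n\geq 2$ and a
nontrivial additive character $\psi$ of ${\bf F}_q$. For a power $Q$
of $q$ and $\lambda\in{\bf F}_Q^\ast$, put
$$\Kl_n({\bf F}_Q,\lambda)=\sum_{x_i\in{\bf F}_Q,\ x_1\cdots x_n=\lambda}
\psi(\Tr_{{\bf F}_Q/{\bf F}_q}(x_1+\cdots+x_n)).$$
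The number $(-1)^{n-1}\Kl_n({\bf F}_Q,\lambda)$ is the trace of the
geometric Frobenius $F_{Q,\lambda}$ on Deligne's rank $n$ sheaf
$\Kl_n$ ([De] Th\'eor\`eme 7.8). The $k$-th symmetric product of this
sheaf has the $L$-function
$$L(k,n,T)=\exp\Big(\sum_{m\geq1}\frac{T^m}{m}
\sum_{\lambda\in{\bf F}_{q^m}^\ast}
\Tr(F_{q^m,\lambda},\Sym^k\Kl_n)\Big)\in 1+T{\bf Z}[[T]].$$
It does not depend on $\psi$, since a change of $\psi$ multiplies
$\lambda$ by a constant. For $s\in{\bf Z}_p$, following Wan [W], let
$L_p(s,n,T)$ be the coefficientwise $p$-adic limit of $L(k,n,T)$ as
$k$ tends to infinity in ${\bf R}$ and to $s$ in ${\bf Z}_p$. Define
integers $d_j$ by
$$\sum_{j\geq0}d_jx^j=\prod_{i=2}^{n-1}\frac{1}{1-x^i}.$$

\medskip
\noindent{\bf Theorem 0.1.} (Fu and Wan, [FW] Theorem 0.1) For every
$s\in{\bf Z}_p$, the series $L_p(s,n,T)$ is the product of
$\prod_{j\geq0}(1-q^jT)^{d_j}$ and a $p$-adic entire function. Thus it
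is entire, and it vanishes to order at least $d_j$ at $T=q^{-j}$.

\bigskip
Fu and Wan first find the exact local factor of $L(k,n,T)$ at $0$,
from Deligne's description of the local monodromy and the
representation theory of $\mathfrak{sl}(2)$. They locate the poles
with Grothendieck's formula, purity and Katz's monodromy theorem. They
then pass to the limit with the uniform bounds of [W], applied to
Sperber's $F$-crystal [Sp]. Of these ingredients we keep only the
$F$-crystal, and we construct it below. What we quote is Dwork's
splitting function and Serre's basic results on $p$-adic Banach
spaces.

The point is to split off a cruder factor than the local factor at
$0$. Let $c_k(j)$ be the number of tuples $(i_1,\ldots,i_{n-1})$ of
non-negative integers with $\sum i_l\leq k$ and $\sum l\,i_l=j$, and
consider the rational function
$$Z_k(T)=\prod_{j\geq0}(1-q^jT)^{c_k(j)-c_k(j-1)}.$$

\medskip
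\noindent{\bf Theorem 0.2.} The series $E_k(T)=L(k,n,T)/Z_k(T)$ is
$p$-adically entire, and on each disk it is bounded independently of
$k$.

\bigskip
Theorem 0.1 follows by letting $k$ tend to $s$. To prove Theorem 0.2,
we write $L(k,n,T)$ as $\det(1-TU)/\det(1-qTU)$ for an operator $U$ on
vectors of power series in $t$. The constant terms contribute $Z_k$.
The series vanishing at $t=0$ contribute $E_k$. On the latter the
connection is visibly injective, and it multiplies eigenvalues of $U$
by $q$, so the denominator of $E_k$ divides its numerator. This one
observation gives both the absence of poles and the trivial zeros, with
no distinction of cases in $p$, $n$ or $s$.

The operator $U$ and its commutation with the connection belong to
Dwork's theory. They were used for these $L$-functions by Robba [R]
when $n=2$, and by Haessig and Sperber [HS] for larger $n$. Our bound
for $E_k$ is a direct form of Wan's uniformity argument [W]. The work
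closest to ours is that of Haessig [H2], [H3] for $n=2$ and of Wei and
Yang [WY] for general $n$ and odd $p$. They construct an infinite
symmetric power and study the kernel and cokernel of its connection.
This yields entireness together with Newton polygon bounds, which we do
not recover. Our injectivity statement is the easy step in their
computation of the kernel. The contribution here is the remark that,
once the fibre at $0$ is split off, this step suffices for all of
Theorem 0.1. No infinite symmetric power is needed, and the cohomology
of a symmetric power is never computed.

We collect the analytic tools in \S 1 and construct the Frobenius
matrix in \S 2. A reader who knows this matrix may start at Proposition
2.1. Theorems 0.2 and 0.1 are proved in \S 3 and \S 4. The appendix,
which is not used elsewhere, contains a brief derivation of the formula
of Fu and Wan for the exact local factor at $0$.

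\heading{1. Fredholm Determinants}

Let $K$ be ${\bf C}_p$ or a finite extension of ${\bf Q}_p$, with
$|p|=1/p$. We use two facts about a $K$-Banach space that has an
orthonormal basis.

\medskip
(S1) ([Se] Lemme 1) If $K/{\bf Q}_p$ is finite, a family in the unit
ball is an orthonormal basis as soon as its reduction is a basis of the
reduction of the unit ball.

\medskip
(S2) ([Se] \S\S 5--7) A completely continuous operator $\beta$ has a
trace and a determinant $\det(1-T\beta)$, given in any orthonormal
basis by the usual sums of diagonal entries and of principal minors.
The determinant is entire and equals
$\exp(-\sum_{m\geq1}\Tr(\beta^m)T^m/m)$. Over ${\bf C}_p$ it is the
product $\prod(1-\mu T)$ over the nonzero eigenvalues $\mu$, each
counted with the dimension of its generalized eigenspace.

\medskip
For $x=(x_1,\ldots,x_\nu)$ and $r>0$, let $K\langle x\rangle_r$ be the
ring of power series $f=\sum f_ux^u$ with $|f_u|r^{|u|}\to0$, where
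$|u|=\sum u_i$. Its norm $\|f\|_r=\max|f_u|r^{|u|}$ is multiplicative.
Vectors and matrices carry the maximum norm. The operator
$\Psi f=\sum f_{pu}x^u$ satisfies
$$\|\Psi f\|_r\leq\|f\|_{r^{1/p}},\qquad \Psi(h(x^p)f)=h\,\Psi f,\qquad
\Psi\circ x_i\partial_i=p\,x_i\partial_i\circ\Psi.$$
In one variable $t$, for square matrices $A$, $G$ and
$\nabla=t\frac{d}{dt}+G$, the last two rules give
\begin{equation}
(\Psi\circ A)\nabla-p\nabla(\Psi\circ A)
=\Psi\circ\big(AG-tA'-pG(t^p)A\big).\tag{1.1}
\end{equation}
For a square matrix $M(x)$, write
$M^{(m)}(x)=M(x^{p^{m-1}})\cdots M(x^p)M(x)$.

\bigskip
\noindent{\bf Lemma 1.1.} (Dwork's trace formula) Let $r\in|K^\ast|$,
$r>1$, and let $M$ be a square matrix over
$K\langle x\rangle_{r^{1/p}}$. Then $\beta=\Psi\circ M$ is completely
continuous on column vectors over $K\langle x\rangle_r$. For $m\geq1$,
$Q=p^m$ and any polynomial $h$,
$$(Q-1)^\nu\,\Tr(\beta^m\circ h)
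=\sum_{x_1^{Q-1}=\cdots=x_\nu^{Q-1}=1}h(x)\,\Tr\,M^{(m)}(x).$$

\noindent{\bf Proof.} The operator $\beta$ factors through the
inclusion $K\langle x\rangle_r\subset K\langle x\rangle_{r^{1/p}}$,
which is completely continuous. Since
$\beta^m\circ h=\Psi^m\circ hM^{(m)}$, its trace is the sum over $u$ of
the coefficients of $x^{(Q-1)u}$ in $h\,\Tr\,M^{(m)}$. Averaging over
roots of unity extracts the same sum.

\heading{2. The Frobenius Matrix}

The matrix constructed in this section is due to Dwork [Dw2] for $n=2$
and to Sperber [Sp] in general. To treat all primes at once we use the
splitting function, and a variant of the basis, chosen by Adolphson and
Sperber [AS]. An explicit orthonormal basis takes the place of the
usual Koszul complex; a one-variable version of this device appears in
[H1] \S 3.2.

\medskip
\noindent{\it The operators.} Let $\gamma\in\overline{\bf Q}_p$ be a
zero of $\sum_{i\geq0}z^{p^i}/p^i$ with $|\gamma|^{p-1}=1/p$. By [Dw1]
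\S 4, the series
$$\theta(z)=\exp\Big(\sum_{i\geq0}(\gamma z)^{p^i}/p^i\Big)$$
lies in $1+\gamma z\,{\bf Z}_p[[\gamma z]]$, its value $\theta(1)$ is a
primitive $p$-th root of unity, and
$\theta^{(m)}(z)=\theta(1)^{\Tr\,\bar z}$ if $z^{p^m}=z$, the trace
being from ${\bf F}_{p^m}$ to ${\bf F}_p$. We take $\psi$ to be the
character $\theta(1)^{\Tr}$ of ${\bf F}_q$. Set
$$\pi=\sqrt\gamma,\quad K={\bf Q}_p(\pi),\quad r=|\pi|^{-3},\quad
\rho=r^n,$$
$$B=K\langle x_1,\ldots,x_n\rangle_r,\quad t=x_1\cdots x_n,\quad
R=K\langle t\rangle_\rho\subset B.$$
As $3<2p$, we have $|\gamma|^pr<1$. Hence
$\Theta=\theta(x_1)\cdots\theta(x_n)$ lies in
$K\langle x\rangle_{r^{1/p}}$ and $\|\Theta-1\|_{r^{1/p}}<1$. Put
$$g(z)=\sum_{j\geq0}g_jz^{p^j},\qquad
g_j=p^j\sum_{i\leq j}\gamma^{p^i}/p^i=-p^j\sum_{i>j}\gamma^{p^i}/p^i.$$
The first expression for $g_j$ gives $z\theta'/\theta=g(z)-pg(z^p)$. In
the second the term $i=j+1$ dominates, so
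$|g_j|r^{p^j}=p(|\gamma|^pr)^{p^j}$ decreases strictly to $0$.
Therefore $\|\pi g(z)-\pi^3z\|_r<1$. On $B$, define
$$\alpha=\Psi\circ\Theta,\qquad D_i=\pi(x_i\partial_i+g(x_i)),\qquad
\Delta_i=D_i-D_n\quad(i<n).$$
The $D_i$ commute with each other, the $\Delta_i$ are $R$-linear, and
the formula for $z\theta'/\theta$ gives $\alpha D_i=pD_i\alpha$.

\medskip
\noindent{\it A basis.} For $0\leq i\leq n$ let
$b_i=D_1\cdots D_i(1)=\pi^ig(x_1)\cdots g(x_i)$. We claim that
\begin{equation}
\Delta^u\big((\pi^{3n}t)^jb_i\big)\qquad
(u\in{\bf Z}_{\geq0}^{n-1},\ j\geq0,\ 0\leq i<n)\tag{2.1}
\end{equation}
is an orthonormal basis of $B$. The unit ball of $B$ reduces to the
polynomial ring in the classes $X_i$ of $\pi^3x_i$, and $D_i$ reduces
to multiplication by $X_i$. In the coordinates $Y_i=X_i-X_n$ $(i<n)$
and $X_n$, the element (2.1) reduces to $Y^uX_n^{nj+i}$ plus terms of
lower degree in $X_n$. The claim follows from (S1).

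Discarding the terms with $u\neq0$ now gives an $R$-linear map
$f\mapsto[f]$ from $B$ onto $R^n$. It has norm $1$ and kernel
$\sum\Delta_iB$, and it sends $b_0,\ldots,b_{n-1}$ to the standard
basis $e_0,\ldots,e_{n-1}$. Both $\alpha$ and $D_n$ preserve the
kernel. They induce operators $\bar\alpha$ and
$\pi(t\frac{d}{dt}+G)$ on $R^n$, where $G$ is a matrix over $R$.

\medskip
\noindent{\it The matrix $A$.} For $f\in K\langle x\rangle_{r^{1/p}}$
put
$$\Phi f=\sum_{j=0}^{p-1}t^{-j}\,[\Psi(t^jf)](t^p).$$
No negative powers occur, because $t$ divides $\Psi(t^jf)$ for $j>0$.
We have $\|\Phi f\|_{\rho^{1/p}}\leq\|f\|_{r^{1/p}}$ and $\Phi1=e_0$.
Define $A(t)$ by $Ae_i=\Phi(\Theta b_i)$. For $i>0$ the series $b_i$
has norm $1$ in $B$ and no constant term, so $\|b_i\|_{r^{1/p}}<1$.
Hence
\begin{equation}
\|A-{\rm diag}(1,0,\ldots,0)\|_{\rho^{1/p}}<1.\tag{2.2}
\end{equation}
By construction $\Psi\circ A$ and $\bar\alpha$ agree on $t^je_i$ for
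$0\leq j<p$. Both are continuous and turn multiplication by $t^p$ into
multiplication by $t$, so $\bar\alpha=\Psi\circ A$. Since
$\alpha D_n=pD_n\alpha$, the operator (1.1) vanishes. Applying it to
all $t^je_i$, we get
\begin{equation}
AG=tA'+pG(t^p)A.\tag{2.3}
\end{equation}

\medskip
\noindent{\it The values at $0$.} We have
$\pi Ge_i=[D_nb_i]=[D_{i+1}b_i]=[b_{i+1}]$, and $t$ divides $b_n$. So
$J=\pi G(0)$ is the shift
$e_0\mapsto e_1\mapsto\cdots\mapsto e_{n-1}\mapsto0$. By (2.3),
$A(0)J=pJA(0)$, whence $A(0)e_i=p^iJ^iA(0)e_0$. The only element of
(2.1) with a nonzero constant term is $1$, so the $e_0$-coordinate of
$A(0)e_0=[\alpha1](0)$ is $\Theta(0)=1$. Thus $A(0)$ is triangular with
diagonal $1,p,\ldots,p^{n-1}$.

\medskip
\noindent{\it The traces.} Let $Q=p^m$ be a power of $q$, let
$h\in K[t]$, and put $\beta=\alpha^m\circ h$. Since
$\beta\Delta^u=Q^{|u|}\Delta^u\beta$, the diagonal entry of $\beta$ at
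the element $(u,j,i)$ of (2.1) is $Q^{|u|}$ times its diagonal entry at
$(0,j,i)$. Summing, we obtain
$$\Tr(\alpha^m\circ h,B)=(1-Q)^{1-n}\,\Tr(\bar\alpha^m\circ h,R^n).$$
Lemma 1.1, applied to both sides, turns this into
$$\sum_{\lambda^{Q-1}=1}h(\lambda)\,\Kl_n({\bf F}_Q,\bar\lambda)
=(-1)^{n-1}\sum_{\lambda^{Q-1}=1}h(\lambda)\,\Tr\,A^{(m)}(\lambda).$$
As $h$ is arbitrary, the sums agree term by term. We have proved:

\bigskip
\noindent{\bf Proposition 2.1.} The $n\times n$ matrices $A$ over
$K\langle t\rangle_{\rho^{1/p}}$ and $G$ over $K\langle t\rangle_\rho$,
where $\rho>1$, have the following properties.

(a) $\|A-{\rm diag}(1,0,\ldots,0)\|_{\rho^{1/p}}<1$.

(b) $AG=tA'+pG(t^p)A$.

(c) $G(0)$ is nilpotent, and $A(0)$ has eigenvalues
$1,p,\ldots,p^{n-1}$.

(d) If $Q=p^m$ is a power of $q$ and $\lambda^{Q-1}=1$, then
$\Tr\,A^{(m)}(\lambda)=(-1)^{n-1}\Kl_n({\bf F}_Q,\bar\lambda)$.

\heading{3. Splitting Off the Fibre at $0$}

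Give $S=\Sym^k({\bf C}_p^n)$ the norm for which the monomials in
$e_0,\ldots,e_{n-1}$ are orthonormal. Let $A_k=\Sym^kA$, and let $G_k$
be the matrix by which $G$ acts on the $k$-th symmetric product as a
derivation. On $V={\bf C}_p\langle t\rangle_\rho\otimes S$ consider
$$U=(\Psi\circ A_k)^a,\qquad \nabla=t\frac{d}{dt}+G_k.$$
Both operators preserve $tV$. By the Leibniz rule, (b) holds for the
pair $(A_k,G_k)$, so (1.1) gives $U\nabla=q\nabla U$.

\medskip
\noindent{\it The factorization.} In the situation of (d) we have
$A^{(m)}(\lambda)^j=A^{(mj)}(\lambda)$, so the powers of
$A^{(m)}(\lambda)$ and of $F_{Q,\bar\lambda}$ have the same traces. By
Newton's identities, so do their $k$-th symmetric products. Lemma 1.1
and (S2) now give
$$L(k,n,T)=\exp\Big(\sum_{m\geq1}(q^m-1)\Tr(U^m)\frac{T^m}{m}\Big)
=\frac{\det(1-TU,V)}{\det(1-qTU,V)}.$$
On $V/tV=S$ the operator $U$ acts as $\Sym^kA(0)^a$. By (c), its
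eigenvalues there are the $q^j$, with multiplicities $c_k(j)$. So this
quotient contributes exactly $Z_k(T)$, and
$$E_k(T)=\frac{P_k(T)}{P_k(qT)},\qquad
\hbox{where }P_k(T)=\det(1-TU,tV).$$

\medskip
\noindent{\it Entireness.} If a nonzero $f\in tV$ has lowest term
$t^jv$, then the coefficient of $t^j$ in $\nabla f$ is $(j+G_k(0))v$.
This is nonzero, since $j\geq1$ and $G_k(0)$ is nilpotent. So $\nabla$
is injective on $tV$. As $(U-q\mu)\nabla=q\nabla(U-\mu)$, it embeds the
generalized $\mu$-eigenspace of $U$ on $tV$ into the generalized
$q\mu$-eigenspace. By (S2), each factor $1-q\mu T$ of $P_k(qT)$ occurs
at least as often in $P_k(T)$. Hence $E_k$ is entire.

\medskip
\noindent{\it The uniform bound.} Let $\epsilon<1$ be the larger of
$\rho^{1/p-1}$ and the norm in (a). A monomial
$v=t^je_0^{i_0}\cdots e_{n-1}^{i_{n-1}}$ of $V$ is determined by
$w=(j,i_1,\ldots,i_{n-1})\in{\bf Z}_{\geq0}^n$, and
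$$\|\Psi(A_kv)\|_\rho\leq
\rho^{j/p}\prod_{l=0}^{n-1}\|Ae_l\|_{\rho^{1/p}}^{i_l}
\leq\epsilon^{|w|}\|v\|_\rho.$$
In particular $\Psi\circ A_k$ has norm at most $1$, so also
$\|Uv\|_\rho\leq\epsilon^{|w|}\|v\|_\rho$. In the basis of normalized
monomials, the principal minor of $U$ on a set $I$ of indices therefore
has absolute value at most $\prod_{w\in I}\epsilon^{|w|}$. For every
$\sigma>0$ it follows that
$$\|P_k\|_\sigma\leq C(\sigma):=
\prod_{w\in{\bf Z}_{\geq0}^n}\max(1,\sigma\epsilon^{|w|}).$$
Almost all factors of this product are $1$, and it does not involve
$k$. The norm is multiplicative and $P_k(qT)$ has constant term $1$, so
$\|E_k\|_\sigma\leq\|P_k\|_\sigma$. This proves Theorem 0.2 in the
following form.

\bigskip
\noindent{\bf Theorem 3.1.} We have $L(k,n,T)=Z_k(T)E_k(T)$, where
$E_k$ is entire and $\|E_k\|_\sigma\leq C(\sigma)$ for all $k$ and all
$\sigma>0$.

\heading{4. Passage to the $p$-Adic Limit}

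We now prove Theorem 0.1, together with the existence of the limit that
it concerns. Write $Z(T)=\prod_{j\geq0}(1-q^jT)^{d_j}$. This function
is entire, as $d_j\geq0$ and $q^j\to0$.

\bigskip
\noindent{\bf Theorem 4.1.} For every $s\in{\bf Z}_p$, the limit
$L_p(s,n,T)$ exists and $L_p(s,n,T)/Z(T)$ is entire.

\bigskip
\noindent{\bf Proof.} Let $k$ tend to infinity in ${\bf R}$ and to $s$
in ${\bf Z}_p$. By (a), the eigenvalues $\omega_0,\ldots,\omega_{n-1}$
of the matrix $A^{(m)}(\lambda)$ in (d) can be numbered so that
$|\omega_0-1|<1$ and $|\omega_l|<1$ for $l>0$. Then
$$\Tr\,\Sym^kA^{(m)}(\lambda)
=\omega_0^k\sum_{i_1+\cdots+i_{n-1}\leq k}\ \prod_{l>0}
(\omega_l/\omega_0)^{i_l}\ \longrightarrow\
\omega_0^s\prod_{l>0}(1-\omega_l/\omega_0)^{-1}.$$
So $L_p(s,n,T)$ exists.

For $j\leq k$, the condition $\sum i_l\leq k$ in the definition of
$c_k(j)$ is automatic. In that range $c_k(j)$ is the coefficient of
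$x^j$ in $\prod_{i=1}^{n-1}(1-x^i)^{-1}$, and $c_k(j)-c_k(j-1)=d_j$.
Thus $Z_k\equiv Z$ modulo $q^{k+1}$ in $1+T{\bf Z}_p[[T]]$, and $E_k$
tends to $L_p(s,n,T)/Z(T)$ coefficient by coefficient. By Theorem 3.1,
the coefficient of $T^m$ in this limit has absolute value at most
$C(\sigma)\sigma^{-m}$ for every $\sigma>0$. The limit is therefore
entire.

\heading{5. Appendix: The Exact Local Factor}

For comparison with $Z_k$, we derive the local factor at $0$ found in
[FW] Theorem 0.3. The argument uses the same $\mathfrak{sl}(2)$-triple
as that of Fu and Wan, with a standard positivity argument in place of
the classification of representations. The underlying statement on
ranks goes back to Sylvester; see [P]. Let $I_0$ be the inertia group
at $0$, and let $F$ be a lifting of the geometric Frobenius at $0$.

\bigskip
\noindent{\bf Proposition 5.1.} (Fu and Wan) Put
$m_k(u)=c_k(u)-c_k(u-1)$. Then
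$$\det(1-FT,(\Sym^k\Kl_n)^{I_0})
=\prod_{0\leq u\leq k(n-1)/2}(1-q^uT)^{m_k(u)},$$
$$\sum_um_k(u)x^u=(1-x)\prod_{i=1}^k\frac{1-x^{n-1+i}}{1-x^i}.$$

\noindent{\bf Proof.} The number $c_k(u)$ counts partitions of $u$ into
at most $k$ parts of size at most $n-1$, so the second formula is
Gauss's ([A] Theorem 3.1).

By [De] Th\'eor\`eme 7.8, the action of $I_0$ on $\Kl_n$ is unipotent,
its logarithm $N$ has one Jordan block, and $F=1$ on $\ker N$. As
$NF=qFN$, the operator $F$ acts by $q^i$ on $\ker N^{i+1}/\ker N^i$.
Applying powers of $N$ to an eigenvector for $q^{n-1}$, we get a basis
$v_0,\ldots,v_{n-1}$ with $Fv_i=q^iv_i$ and $Nv_i=v_{i-1}$, where
$v_{-1}=0$. The $q^u$-eigenspace $W_u$ of $F$ on the $k$-th symmetric
product has a basis of $c_k(u)$ monomials. We need the dimension of the
kernel of $N:W_u\to W_{u-1}$. This map has an integer matrix, so we may
work over ${\bf R}$.

Make the $v_i$ orthogonal, with $\|v_{i-1}\|^2=i(n-i)\|v_i\|^2$. Then
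$N^\ast v_{i-1}=i(n-i)v_i$ and $[N,N^\ast]v_i=(n-1-2i)v_i$. With the
induced inner product on symmetric tensors, it follows that
$$\|N^\ast w\|^2-\|Nw\|^2=(k(n-1)-2u)\|w\|^2\qquad(w\in W_u).$$
If $2u>k(n-1)$, then $N$ is injective on $W_u$. Otherwise $N^\ast$ is
injective on $W_{u-1}$, so $N:W_u\to W_{u-1}$ is onto and its kernel
has dimension $m_k(u)$. This gives the first formula.

\bigskip\bigskip
\noindent{\bf References}

\bigskip
\noindent [AS] A. Adolphson and S. Sperber, {\it Hyperkloosterman sums
revisited}, arXiv:1911.10639.

\medskip
\noindent [A] G. E. Andrews, {\it The Theory of Partitions},
Addison-Wesley, 1976.

\medskip
\noindent [De] P. Deligne, {\it Applications de la formule des traces
aux sommes trigonom\'etriques}, in SGA $4\frac12$, Lecture Notes in
Math. 569, Springer, 1977, 168--232.

\medskip
\noindent [Dw1] B. Dwork, {\it On the zeta function of a hypersurface},
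Publ. Math. IHES 12 (1962), 5--68.

\medskip
\noindent [Dw2] B. Dwork, {\it Bessel functions as $p$-adic functions
of the argument}, Duke Math. J. 41 (1974), 711--738.

\medskip
\noindent [FW] L. Fu and D. Wan, {\it Trivial factors for $L$-functions
of symmetric products of Kloosterman sheaves}, Finite Fields Appl. 14
(2008), 549--570. Theorem numbers refer to arXiv:math/0609274.

\medskip
\noindent [H1] C. D. Haessig, {\it $L$-functions of symmetric powers of
cubic exponential sums}, arXiv:math/0608521.

\medskip
\noindent [H2] C. D. Haessig, {\it $L$-functions of symmetric powers of
Kloosterman sums (unit root $L$-functions and $p$-adic estimates)},
arXiv:1504.05802.

\medskip
\noindent [H3] C. D. Haessig, {\it Kloosterman sums and Hecke
polynomials in characteristics 2 and 3}, arXiv:2012.00570.

\medskip
\noindent [HS] C. D. Haessig and S. Sperber, {\it Symmetric power
$L$-functions of the hyper-Kloosterman family}, arXiv:2402.13051.

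\medskip
\noindent [P] R. A. Proctor, {\it Solution of two difficult
combinatorial problems with linear algebra}, Amer. Math. Monthly 89
(1982), 721--734.

\medskip
\noindent [R] P. Robba, {\it Symmetric powers of the $p$-adic Bessel
equation}, J. Reine Angew. Math. 366 (1986), 194--220.

\medskip
\noindent [Se] J.-P. Serre, {\it Endomorphismes compl\`etement continus
des espaces de Banach $p$-adiques}, Publ. Math. IHES 12 (1962), 69--85.

\medskip
\noindent [Sp] S. Sperber, {\it $p$-Adic hypergeometric functions and
their cohomology}, Duke Math. J. 44 (1977), 535--589.

\medskip
\noindent [W] D. Wan, {\it Dwork's conjecture on unit root zeta
functions}, Ann. of Math. 150 (1999), 867--927.

\medskip
\noindent [WY] B. Wei and L. Yang, {\it Infinite symmetric power
$L$-functions of the hyper-Kloosterman family}, arXiv:2512.02388.

\end{document}
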